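\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Real squares inscribed in algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{square peg problem, enumerative geometry, real solutions, Jordan curves}

\begin{abstract}
Let $s_m=(m^4-5m^2+4m)/4$. Van Heijst proved that a plane curve of degree $m$
inscribes at most $s_m$ isolated complex squares, and asked whether this bound
is attained, over $\C$ and over $\R$. We show that it is: for every $m\ge3$
there is a nonsingular real curve of degree $m$ with $s_m$ inscribed squares,
all of them real. We also determine the maximum among algebraic Jordan curves.
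It is $s_m$ for $m\equiv 2\pmod 4$ and $s_m-1$ for $m\equiv0\pmod 4$.
The first result extends to all parallelograms, and to all convex
quadrilaterals without parallel sides.
\end{abstract}

\maketitle

\section*{Introduction}

An enumerative problem has the same number of complex solutions for all general
data, while its number of real solutions varies. Fulton~\cite[\S7.2]{Fu96} asked
how large the real count can be. When it can reach the complex count, the problem
is called \emph{fully real}. A well-known example is that of the $3264$ conics
tangent to five conics, treated by Ronga, Tognoli, and Vust~\cite{RTV}.

We consider this question for the square peg problem. Toeplitz~\cite{To} asked in
1911 whether every Jordan curve \emph{inscribes} a square, that is, contains its
four vertices (see the survey~\cite{Ma14}). Schnirelmann~\cite{Sch} proved this
for sufficiently smooth curves, the reason being that generically the number of
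squares is odd. Greene and Lobb~\cite{GL} showed that a smooth Jordan curve
inscribes rectangles of every shape. For smooth curves there is no upper bound on
the number of squares, as every positive integer occurs~\cite{Po}.

For algebraic curves there is such a bound. Van Heijst~\cite[Theorem~4.8]{vH}
showed by a mixed volume computation that a plane curve of degree $m$ inscribes
at most
\[
  s_m\ :=\ \frac{m^4-5m^2+4m}{4}
\]
isolated complex squares. His computations in low degrees suggested that a
general complex curve inscribes exactly $s_m$. In the concluding section
of~\cite{vH} he asked whether the bound is attained for every $m$, and whether it
is attained over the real numbers. We answer both questions.

\begin{theorem}\label{T:main}
Let $m\ge 3$. A general complex curve of degree $m$ inscribes exactly $s_m$
complex squares. Moreover, there is a nonsingular real curve of degree $m$ that
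inscribes exactly $s_m$ complex squares, each of which has four real vertices.
\end{theorem}

The curves in Toeplitz's question are closed and connected. By an
\emph{algebraic Jordan curve} we mean a nonsingular real curve whose set of
points in $\R^2$ is a single simple closed curve. Its degree is even. For these
curves, parity turns out to be the only further restriction on the maximum.

\begin{theorem}\label{T:jordan}
Let $m\ge4$ be even. Among algebraic Jordan curves of degree $m$ that inscribe
finitely many complex squares, the maximum number of inscribed real squares is
$s_m$ if $m\equiv2\pmod4$, and $s_m-1$ if $m\equiv 0\pmod 4$.
\end{theorem}

Here are the two maxima in low degrees.
\[
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
 $m$ &3&4&5&6&7&8&9&10\\\hline\hline
 real curves &12&48&130&285&546&952&1548&2385\\\hline
 Jordan curves &--&47&--&285&--&951&--&2385\\\hline
\end{tabular}
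\]

Our curves come from the classical method of small perturbations of reducible
curves, in which the nodes are smoothed independently, as in Brusotti's
theorem~\cite{Br}. We use the fact that squares distinguish the obtuse sectors at
a crossing from the acute ones. This distinction already appears in Matschke's
parity formula for squares on immersed curves~\cite{Ma09}.

Section~\ref{S:prelim} sets up the equations for an arbitrary quadrilateral,
bounds their number of solutions, and solves them for conics. In
Section~\ref{S:proof} we prove Theorem~\ref{T:main} together with its extension
to other quadrilaterals. Section~\ref{S:jordan} gives the configuration of
ellipses that yields Theorem~\ref{T:jordan}.

\section{Preliminaries}\label{S:prelim}

A \emph{quadrilateral} is a quadruple $Q=(q_1,\dots,q_4)$ of points in $\R^2$, no
three of them collinear. For $b=(b_1,b_2)\in\C^2$ put
\[
  M_b\ :=\ \begin{pmatrix} b_1&-b_2\\ b_2&b_1\end{pmatrix}.
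\]
A \emph{placement} of $Q$ is a pair $(a,b)\in\C^2\times\C^2$ with $b\ne0$. Its
\emph{vertices} are the points $w_k=a+M_bq_k$. They are distinct, because
$M_bq=M_qb$ and $M_q$ is invertible for real $q\neq0$. The real placements are the
images of $Q$ under orientation-preserving similarities.

A placement is \emph{inscribed} in the curve $f=0$ if
\begin{equation}\label{E:system}
  f(a+M_bq_k)\ =\ 0\,,\qquad k=1,\dots,4\,,
\end{equation}
and it is \emph{simple} if the Jacobian of this system is nonzero there. By the
implicit function theorem, a simple real placement persists, as a simple real
placement, under small real changes of $f$.

If $Q=((1,0),(0,1),(-1,0),(0,-1))$ is the standard square, then turning $b$
through a right angle permutes the vertices cyclically. This defines a free
action of $\mathbb{Z}/4$ on placements. As in~\cite{vH}, a \emph{complex square}
is an orbit of this action. Thus $s_m$ squares correspond to
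\[
  N_m\ :=\ m^4-5m^2+4m
\]
placements. For squares the following bound is due to van Heijst. We give a short
proof that applies to every quadrilateral.

\begin{proposition}\label{P:bound}
Let $Q$ be a quadrilateral and $m\ge3$. A curve of degree $m$ inscribes at most
$N_m$ isolated placements of $Q$, counted with multiplicity. A general curve of
degree $m$ inscribes only finitely many placements.
\end{proposition}

\begin{proof}
Choose $\lambda\in\R^4\setminus\{0\}$ with $\sum\lambda_k=0$ and
$\sum\lambda_kq_k=0$. No $\lambda_k$ vanishes, as no three $q_k$ are collinear.
Writing $f_k=f(a+M_bq_k)$, we may therefore replace~\eqref{E:system} by
\[
  f_1\ =\ f_2-f_1\ =\ f_3-f_1\ =\ \textstyle\sum_k\lambda_kf_k\ =\ 0\,.
\]
By Taylor expansion at $a$, these four polynomials vanish along the plane $b=0$
to orders at least $0,1,1,2$.

Blow up $\P^4\supset\C^4$ along this plane. Let $H$ be the hyperplane class and
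$E$ the exceptional divisor. The class $F=H-E$ defines the projection to $\P^1$
given by $[b_1:b_2]$. Hence $H$ and $F$ are globally generated, $F^2=0$, and
$H^4=H^3F=1$. Our four polynomials give sections of the globally generated line
bundles of classes
\[
  mH\,,\qquad (m-1)H+F\,,\qquad (m-1)H+F\,,\qquad (m-2)H+2F\,.
\]
An isolated common zero of multiplicity $\mu$ splits into $\mu$ points when the
sections are perturbed to general ones, and general sections meet transversally.
So the isolated zeros have total multiplicity at most the product of the classes,
which is
\[
  m\bigl((m-1)^2(m-2)+2(m-1)(m-2)+2(m-1)^2\bigr)\ =\ N_m\,.
\]

Four distinct points impose independent conditions on the space $V$ of
polynomials of degree at most $m$, since $m\ge3$. Hence the variety of triples
$(f,a,b)$ with $b\ne0$ satisfying~\eqref{E:system} has the same dimension as $V$,
and its general fibre over $V$ is finite.
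\end{proof}

We next treat conics, which will serve as local models.

\begin{proposition}\label{P:conics}
\ 
\begin{enumerate}
\item[(i)] Let $\alpha,\beta$ be distinct nonzero real numbers with
$\alpha+\beta>0$. Then the conic $\alpha x^2+\beta y^2=1$ inscribes four simple
real placements of the square. In particular, this holds for every ellipse other
than a circle, and for every hyperbola whose branches lie in the obtuse sectors
between its asymptotes.
\item[(ii)] Let $Q$ be a parallelogram, or a convex quadrilateral without
parallel sides. There is a sign $\eta=\pm1$ such that, for all small $\tau>0$,
the hyperbola $y^2-\tau x^2=\eta$ inscribes four simple real placements of $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Translating $Q$ is a linear change of the coordinates $(a,b)$, so we may choose
the origin freely. Suppose first that $Q=(u,v,-u,-v)$ is a parallelogram. Let $h$
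be a nondegenerate real quadratic form with bilinear form $B$. For the conic
$h=1$, the system~\eqref{E:system} is equivalent to
\[
  B(a,M_ub)=B(a,M_vb)=0\,,\qquad h(a)+h(M_ub)=h(a)+h(M_vb)=1\,.
\]
For real $b\neq0$ the vectors $M_ub$ and $M_vb$ are independent. At $a=0$ the
Jacobian matrix is block diagonal, and its first block is invertible. So every
simple real solution $b$ of
\begin{equation}\label{E:central}
  h(M_ub)\ =\ h(M_vb)\ =\ 1
\end{equation}
gives a simple real placement $(0,b)$.

In case (i), the equations~\eqref{E:central} read
$\alpha b_1^2+\beta b_2^2=\beta b_1^2+\alpha b_2^2=1$. They have the four real
solutions $b_1^2=b_2^2=1/(\alpha+\beta)$, which are simple because
$\alpha^2\ne\beta^2$. If $\alpha>0>\beta$, the branches lie in the sectors
$\alpha x^2>|\beta|y^2$, and these are obtuse exactly when $\alpha+\beta>0$.

For an arbitrary parallelogram take $h=y^2-\tau x^2$. At $\tau=0$, the
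equations~\eqref{E:central} become $(u_2b_1+u_1b_2)^2=(v_2b_1+v_1b_2)^2=1$. The
two linear forms are independent, so there are four simple real solutions. They
persist for small $\tau>0$, where $h$ is nondegenerate. This proves (ii) for
parallelograms, with $\eta=1$.

Now let $Q$ be convex without parallel sides. We first show that the parabola
$y^2=2x$ inscribes two simple real placements. Put the origin at the crossing of
the diagonals, so that $Q=(t_1u,\,t_2v,\,-t_3u,\,-t_4v)$ with all $t_k>0$. We may
take
\[
 \lambda\ =\ \Bigl(\frac{t_3}{t_1+t_3},\ \frac{-t_4}{t_2+t_4},\
                   \frac{t_1}{t_1+t_3},\ \frac{-t_2}{t_2+t_4}\Bigr).
\]
Write $b=r(\cos\theta,\sin\theta)$ with $r\in\R\setminus\{0\}$. Then
$M_bq=r(\chi(q),\psi(q))$, where $\chi,\psi$ are orthonormal linear forms
depending on $\theta$. We need the function
\[
  (a_2+r\psi)^2-2(a_1+r\chi)
\]
to vanish at $q_1,\dots,q_4$. Let $\gamma\chi+\gamma'\psi+\gamma''$ be the affine
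function that agrees with $\psi^2$ at $q_1,q_2,q_3$. Its coefficients depend only
on $\theta$. The $\lambda$-combination of the four conditions, together with the
conditions at $q_1,q_2,q_3$, gives the equivalent system
\begin{align*}
  t_1t_3\,\psi(u)^2-t_2t_4\,\psi(v)^2&=0\,, &  r\gamma-2&=0\,,\\
  r\gamma'+2a_2&=0\,, & r^2\gamma''+a_2^2-2a_1&=0\,.
\end{align*}
The first equation has two simple real roots $\theta$ modulo $\pi$. At such a
root, $\psi^2=\gamma\chi+\gamma'\psi+\gamma''$ holds at all four $q_k$. If
$\gamma$ were zero, $\psi$ would take at most two values on the $q_k$, and $Q$
would have two parallel sides. So $\gamma\ne0$, and the other equations determine
$r$, $a_2$, and $a_1$ in turn. The Jacobian matrix is triangular with nonzero
diagonal, so both placements are simple.

For small $\tau>0$ these placements persist on the hyperbola $y^2=2x+\tau x^2$.
Reflecting them in its centre $(-1/\tau,0)$ gives two more, far from the first
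two. This hyperbola is homothetic to $y^2-\tau x^2=-1$, so (ii) holds with
$\eta=-1$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We first describe the construction for $m=3$, where we need twelve squares. Take
three general real lines. Prescribing a line for each vertex of a square gives
four linear equations in $(a,b)$, so the solution is real. There are $36$
prescriptions that use all three lines, and they give nine squares. Six of these
have a side on one of the lines, and three have a diagonal on one. A prescription
that uses just two lines gives only their crossing point. Now smooth each of the
three crossings so that the two new branches lie in the obtuse sectors. Near a
crossing, the resulting cubic looks like a small hyperbola as in
Proposition~\ref{P:conics}(i), and so it inscribes a small square. This supplies
the remaining three squares.

For the general case, fix a quadrilateral $Q$. We allow pairs of parallel lines,
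as these are needed in Section~\ref{S:jordan}. For nonzero
$n_1,\dots,n_4\in\R^2$, let $D(n_1,\dots,n_4)$ be the determinant of the linear
system
\begin{equation}\label{E:linear}
  \langle n_k,\ a+M_bq_k\rangle\ =\ 0\,,\qquad k=1,\dots,4\,.
\end{equation}

\begin{definition}
An arrangement of distinct real lines is \emph{general} if no three of its lines
are parallel or concurrent, and $D(n_1,\dots,n_4)\neq0$ whenever the $n_k$ are
normals of lines of the arrangement (repetitions allowed) and are not all
parallel.
\end{definition}

\begin{proposition}\label{P:general}
An arrangement without three parallel lines can be made general by an arbitrarily
small perturbation that preserves its parallel pairs.
\end{proposition}

\begin{proof}
Small translations remove triple points. It remains to see that $D$ does not
vanish identically when its arguments are identified according to a partition of
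$\{1,2,3,4\}$ with at least two blocks. Merging blocks is a specialization, so we
may assume that there are two blocks, with independent normals $n$ and $n'$.

A nonzero real solution of~\eqref{E:linear} then has $b\ne0$, and so it is a copy
of $Q$ on the union of two lines. Each line contains exactly two vertices. Thus
the angle between these lines is the angle between $q_iq_j$ and $q_kq_l$ for some
$\{i,j,k,l\}=\{1,2,3,4\}$. This fails for general $n,n'$.
\end{proof}

A pair of parallel lines has the equation $\zeta^2=d^2$ in suitable Cartesian
coordinates $(\xi,\zeta)$. To \emph{close up} the pair is to replace it by the
ellipse $\zeta^2+\delta\xi^2=d^2$, with $\delta>0$ small.

\begin{proposition}\label{P:large}
Let $\mathcal A$ be a general arrangement of $m\ge3$ lines. Closing up its
parallel pairs and then perturbing the components slightly, we can obtain a union
$C_0$ of lines and noncircular ellipses with the following properties.
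\begin{enumerate}
\item[(a)] The components meet transversally, in one point near each crossing of
$\mathcal A$ and nowhere else.
\item[(b)] No real placement inscribed in $C_0$ has a vertex at a node of $C_0$.
\item[(c)] There are $m^4-7m^2+6m$ distinct simple real placements inscribed in
$C_0$, none of which lies on a single component.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a map $\sigma\colon\{1,2,3,4\}\to\mathcal A$ that takes at least three
values. The lines $\sigma(k)$ are not all parallel, so the conditions
$w_k\in\sigma(k)$ form a nonsingular real linear system. Its solution has
$b\ne0$, since no three lines are concurrent. The number of such maps is
\[
  m^4-m-14\binom m2\ =\ m^4-7m^2+6m\,.
\]

Fix a large disc whose interior contains all crossings and all vertices of these
solutions. If $\delta$ and the perturbation are small, then within this disc
$C_0$ consists of $m$ arcs, each $C^1$-close to one line of $\mathcal A$. The
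crossings persist, and by B\'ezout's theorem they account for all intersections
of the components. This is (a). The solutions also persist. So for each $\sigma$
we have a real placement whose $k$th vertex lies on the arc near $\sigma(k)$, and
these four incidence conditions are transverse.

A placement that violates (b) has at least five incidences between its vertices
and the components. Fix a real placement. No three of its vertices are collinear,
so at most two of them lie on any line, and all four impose independent
conditions on conics. Five incidences therefore impose five independent linear
conditions on the equations of the components. Placements depend on four
parameters, so the tuples of equations that violate (b) form a semialgebraic set
of positive codimension. We choose the perturbation outside this set.

By (b), each vertex lies on just one arc. So $\sigma$ can be recovered from its
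placement, and the placements are distinct. Each of them meets at least three
arcs, and hence at least two components. At each vertex, the gradient of the
equation of $C_0$ is a nonzero multiple of the gradient of one component, so the
placements are simple.
\end{proof}

Let $f_0$ be the product of the equations of the components of $C_0$. At a node
$p$ we have $f_0(p+w)=h_p(w)+O(|w|^3)$, where $h_p$ is an indefinite quadratic
form. A sign $\eta_p=\pm1$ selects one of the two smoothings of the node, namely
the one modelled on the hyperbola $h_p=\eta_p$. Call this smoothing
\emph{favourable} if the hyperbola inscribes four simple real placements of $Q$.

\begin{theorem}\label{T:smoothing}
Let $C_0$ be as in Proposition~\ref{P:large}, and suppose that it inscribes $A$
simple real placements of $Q$. Choose a smoothing at each node, and suppose that
$K$ of them are favourable. Then there is a nonsingular real curve $C$ of degree
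$m$ that inscribes finitely many placements of $Q$, at least $A+4K$ of which are
real and simple.

If all components of $C_0$ are ellipses, we may also require that the real locus
of $C$ is obtained from that of $C_0$ by the chosen smoothings, up to isotopy.
\end{theorem}

\begin{proof}
Let $p$ be a node, lying on components of degrees $d$ and $d'$. These two
components have $dd'-1$ other common points. Multiply the equations of all
remaining components by $dd'-1$ affine linear forms, one vanishing at each of
those points and none vanishing at $p$. As $d,d'\le2$, we have $dd'-1\le d+d'$,
so the product has degree at most $m$. It vanishes at every node except $p$.
Taking linear combinations, we find a real polynomial $g$ of degree at most $m$
with $g(p)=\eta_p$ at each node $p$.

Put $f_\varepsilon=f_0-\varepsilon^2g$. The $A$ given placements persist on
$f_\varepsilon=0$ for small $\varepsilon>0$. At a node $p$ we have
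\begin{equation}\label{E:rescale}
  \varepsilon^{-2}f_\varepsilon(p+\varepsilon w)\ =\ h_p(w)-\eta_p+O(\varepsilon)\,,
\end{equation}
coefficientwise as polynomials in $w$. If the smoothing at $p$ is favourable,
then the curve defined by the left side inscribes four simple real placements for
small $\varepsilon$. The map $w\mapsto p+\varepsilon w$ is a similarity, so it
carries them to simple real placements inscribed in $f_\varepsilon=0$.

As $\varepsilon\to0$, these four placements shrink to $p$, while the first $A$
converge to distinct placements with $b\neq0$. Hence all $A+4K$ placements are
distinct for small $\varepsilon$.

If all components are ellipses, then the leading form of $f_0$ is definite, and
the real locus of $f_\varepsilon$ stays near that of $f_0$. It is described
by~\eqref{E:rescale} and the Morse lemma near the nodes, and by the implicit
function theorem elsewhere. So it is the chosen smoothing.

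All of this is stable under a further small real change of $f_\varepsilon$. The
nonsingular curves that inscribe finitely many placements contain a dense
Zariski-open set, by Proposition~\ref{P:bound}. So we may choose $C$ among them.
\end{proof}

\begin{corollary}\label{C:quad}
Let $Q$ be a parallelogram, or a convex quadrilateral without parallel sides, and
let $m\ge3$. There is a nonsingular real curve of degree $m$ that inscribes
exactly $N_m$ placements of $Q$, all of them real and simple. A general complex
curve of degree $m$ inscribes exactly $N_m$ placements of $Q$.
\end{corollary}

Theorem~\ref{T:main} is the case where $Q$ is a square.

\begin{proof}
By Proposition~\ref{P:conics}(ii), every node whose branches cross at a
sufficiently small angle has a favourable smoothing. By
Proposition~\ref{P:general}, there is a general arrangement of $m$ pairwise
nonparallel lines, all of whose angles are that small. Proposition~\ref{P:large}
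and Theorem~\ref{T:smoothing} give a nonsingular real curve with finitely many
inscribed placements, of which at least
\[
  m^4-7m^2+6m+4\binom m2\ =\ N_m
\]
are real and simple. By Proposition~\ref{P:bound} there are no others.

These $N_m$ placements persist on all nearby complex curves, and those curves
form a Zariski-dense set. Together with Proposition~\ref{P:bound}, this gives the
second assertion.
\end{proof}

The corollary does not cover nonconvex quadrilaterals, or trapezoids with exactly
one pair of parallel sides. For these, Theorem~\ref{T:smoothing} with $K=0$ still
gives at least $N_m-2m(m-1)$ real placements. We do not know whether $N_m$ can be
reached for all $m$.

\section{A construction of Jordan curves}\label{S:jordan}

From now on $Q$ is the square and $m\ge4$ is even. We begin with the parity
obstruction, which goes back to Schnirelmann~\cite{Sch}; see also~\cite{CDM,Ma14}.
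We include the argument because we count all squares, whatever the order of their
vertices along the curve.

\begin{proposition}\label{P:parity}
If all real placements of the square inscribed in an algebraic Jordan curve are
simple, then the curve inscribes an odd number of real squares.
\end{proposition}

\begin{proof}
For a manifold $X$, let $\mathcal C(X)$ be the manifold of quadruples of distinct
points of $X$ modulo cyclic permutations. The real squares, labelled
counterclockwise, form a properly embedded submanifold $\Sigma$ of codimension
four in $\mathcal C(\R^2)$.

Choose a smooth isotopy of embeddings $\gamma_t\colon S^1\to\R^2$, $0\le t\le1$,
from the given curve to a noncircular ellipse. It induces maps
$\mathcal C(S^1)\to\mathcal C(\R^2)$. By compactness, sufficiently close points
of $\gamma_t(S^1)$ span nearly parallel chords, uniformly in $t$. So the sides of
the inscribed squares are bounded below, and the preimage of $\Sigma$ in
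$[0,1]\times\mathcal C(S^1)$ is compact. The intersection number with $\Sigma$
modulo $2$ is therefore independent of $t$.

Simple placements are exactly the transverse intersections. The ellipse inscribes
just one real square, and it is simple, by the equations in the proof of
Proposition~\ref{P:conics}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:jordan}]
By Proposition~\ref{P:bound}, the maximum is at most $s_m$, and a curve that
attains $s_m$ has only simple placements. If $4$ divides $m$, then
$s_m=\frac m4(m-1)(m^2+m-4)$ is even, so Proposition~\ref{P:parity} lowers the
bound to $s_m-1$. It remains to construct curves that attain these bounds.

Take the two vertical lines $x=0$ and $x=1$. For
$i=1,\dots,\lfloor (m-2)/4\rfloor$, choose distinct numbers
$\rho_i\in(\frac12,1)$ and add the four lines
\begin{equation}\label{E:block}
\begin{aligned}
  y&=10i-\rho_ix\,, &\qquad y&=10i+1+\rho_ix\,,\\
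  y&=10i+2-\rho_ix\,, &\qquad y&=10i+3+\rho_ix\,.
\end{aligned}
\end{equation}
If $4$ divides $m$, also add $y=x/4$ and $y=1+x/4$. This gives $m$ lines in $m/2$
parallel pairs. Read from bottom to top, the signs of the slopes
in~\eqref{E:block} are
\begin{equation}\label{E:signs}
  (-,+,-,+)\ \text{ on } x=0\,,\qquad (-,-,+,+)\ \text{ on } x=1\,.
\end{equation}

Make the arrangement general by Proposition~\ref{P:general}, and let $C_0$ be the
union of $m/2$ ellipses given by Proposition~\ref{P:large}. These small changes
do not affect the order of the crossings along the two vertical lines. They also
do not affect which sectors are obtuse, since no two of our lines are
perpendicular. We keep the names of the original lines for the corresponding
arcs.

By Proposition~\ref{P:conics}(i), each ellipse inscribes four simple real
placements. By Proposition~\ref{P:large}, they are also simple for $C_0$, and they
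differ from the placements in part (c). So we may take $A=m^4-7m^2+8m$. There are
$\binom m2-\frac m2$ nodes. At each one choose the \emph{obtuse smoothing}, whose
branches lie in the obtuse sectors. It is favourable by
Proposition~\ref{P:conics}(i), and therefore
\begin{equation}\label{E:total}
  A+4K\ =\ m^4-7m^2+8m+2m(m-1)-2m\ =\ N_m\,.
\end{equation}

We now trace the smoothed curve. The $m-2$ nonvertical lines have slopes in
$(-1,1)$. So at a crossing of two of them, the obtuse sectors are the upper and
the lower one. Smoothing these crossings turns the nonvertical lines into $m-2$
disjoint strands running from west to east, which we number from the bottom.
Parallel lines are adjacent at both ends. Hence the ends of the ellipses join
strands $2j-1$ and $2j$ in the far west, and again in the far east.

Where a strand crosses a vertical line, the obtuse smoothing makes the following
connections.
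\[
\begin{tabular}{|c||c|c|}\hline
 positive slope & west to north & south to east\\\hline
 negative slope & west to south & north to east\\\hline
\end{tabular}
\]

Consider one pair of strands $2j-1,2j$ and one of the vertical lines. Let $S$ and
$N$ be points of that line just below and just above the pair. Let $L$ and $U$ be
the points of the lower and upper strand at $x=\frac12$. Follow the table through
the two crossings and around the adjacent end of the pair (the western end for
$x=0$, the eastern end for $x=1$). This gives two arcs and no closed loop in each
of the following cases.
\[
\begin{tabular}{|c|c||c|}\hline
 line & slopes (lower, upper) & arcs\\\hline\hline
 $x=0$ & $(-,+)$ & $S$ to $N$, \ $L$ to $U$\\\hline
 $x=0$ & $(+,+)$ & $S$ to $L$, \ $U$ to $N$\\\hline
 $x=1$ & $(+,+)$ or $(-,-)$ & $S$ to $L$, \ $U$ to $N$\\\hline
\end{tabular}
\]

By~\eqref{E:signs}, a pair of strands coming from~\eqref{E:block} falls under the
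first and third rows. Its part of the curve therefore consists of two arcs. One
joins $S$ to $N$ on the line $x=0$. The other joins $S$ to $N$ on the line $x=1$,
passing through $L$ and $U$.
\medskip

\noindent\emph{Case 1:} $m\equiv2\pmod4$.

\noindent All pairs of strands come from~\eqref{E:block}. Their arcs concatenate
to two paths from bottom to top, and the two ends of the vertical ellipse join
these paths into a single closed curve. By Theorem~\ref{T:smoothing}
and~\eqref{E:total}, we obtain an algebraic Jordan curve with $s_m$ real squares.
\medskip

\noindent\emph{Case 2:} $m\equiv0\pmod4$.

\noindent The lowest pair of strands has slopes $(+,+)$ on both vertical lines.
Its two arcs join the two points $S$ through $L$, and the two points $N$ through
$U$. All higher pairs behave as in Case~1. So the smoothed curve has two
components, one through this point $L$ and one through this point $U$.

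Consider the crossing of the first strand with $x=0$. Its branch from south to
east belongs to the first component, and its branch from west to north belongs to
the second. Reversing the smoothing at this one node joins the two components
into one, and it lowers $K$ by at most one. Theorem~\ref{T:smoothing} now gives
an algebraic Jordan curve with at least $N_m-4$ real placements, that is, at least
$s_m-1$ real squares. This matches the upper bound and proves
Theorem~\ref{T:jordan}.
\end{proof}

\end{document}
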